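\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Xc}{\Xi_{\mathrm c}}
\newcommand{\Xr}{\Xi_{\mathrm r}}
\newcommand{\Xm}{\Xi_{\mathrm m}}
\newcommand{\Dc}{\mathcal D_{\mathrm c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
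\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Extended weight monoids in complexity at most one]
{On extended weight monoids of homogeneous spaces of complexity at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14M17, 14M27, 20G05}
\keywords{Algebraic group, homogeneous space, complexity, color, extended weight monoid}

\begin{abstract}
Let $G$ be a simply connected semisimple complex algebraic group and let $H \subset G$ be any closed subgroup such that $G/H$ has complexity at most one.
We compute the extended weight monoid of $G/H$ and the multiplicities of all simple $G$-modules in the sections of all $G$-linearized line bundles on~$G/H$.
For connected~$H$, the answer is obtained from the Lie algebra of~$H$ by solving linear equations and taking residues.
Neither spherical roots nor classification tables are needed.
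For connected $H$ we also show that the indecomposable elements of the monoid have coefficients at most~$6$ at the fundamental weights, and that this bound is sharp.
In every complexity greater than one the monoid may fail to be finitely generated.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is~$\CC$.
Let $G$ be a simply connected semisimple group, $B \subset G$ a Borel subgroup, and $H \subset G$ a closed subgroup.
For a dominant weight $\lambda$ and a character $\chi$ of~$H$, let $m(\lambda,\chi)$ be the multiplicity of the simple $G$-module $V(\lambda)$ in the space of sections of the line bundle $G *_H \CC_{-\chi}$ on~$G/H$.
The pairs with $m(\lambda,\chi) > 0$ form the \textit{extended weight monoid} $\widehat\Lambda^+ = \widehat\Lambda^+_G(G/H)$.
It is generated by the biweights of the \textit{colors}, that is, of the $B$-stable prime divisors in~$G/H$.
The \textit{complexity} $c(G/H)$ is the codimension of a general $B$-orbit in~$G/H$.

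If $c(G/H) = 0$ then $H$ is called \textit{spherical}.
In this case $m \le 1$ by~\cite{VK} and $\widehat\Lambda^+$ is free.
The main theorem of Avdeev's paper~\cite{Av21} describes its generators in terms of a regular embedding of $H$ in a parabolic subgroup~$P$.
That description needs three inputs.
Two of them, the monoids of an affine spherical homogeneous space and of a spherical module, are taken from classifications.
The third is the set of simple spherical roots of~$G/H$, whose direct computation is posed in~\cite{Av21} as an open problem.
Algorithms for the spherical roots are given in \cite{Av19,Av26} for subgroups containing the derived subgroup of a Levi subgroup of~$P$.
Pezzini and van Pruijssen~\cite{PvP} compute $\widehat\Lambda^+$ from the homogeneous spherical datum.

In this paper we dispense with all three inputs and, which is the main point, with sphericity.
We compute $\widehat\Lambda^+$ and the whole function $m$ for every subgroup $H$ with $c(G/H) \le 1$.
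The bound on the complexity is the natural limit: a construction of Nagata gives, in each complexity $c \ge 2$, a connected subgroup for which $\widehat\Lambda^+$ is not finitely generated (see~\S\,\ref{sect_concluding}).

In complexity one there are infinitely many colors, $m$ is unbounded, and $\widehat\Lambda^+$ need not be free.
The general shape of the answer is known from the work of Panyushev~\cite{Pa} and Timashev \cite[Theorem~2]{Ti04}, \cite[\S\,16]{Ti11}; see also~\cite{Ve}.
Almost all colors are members of one pencil, and $m$ is expressed through the biweight $\omega$ of the pencil and the biweights of the remaining colors.
These are of three kinds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item colors contained in no member of the pencil;
\item components of reducible members;
\item supports of irreducible multiple members.
\end{enumerate}
The problem is to find these biweights from~$H$.
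For reductive $H$ one can work case by case, using the classification in \cite{Pa,AC}.
We know of no earlier general method.

Our approach is as follows.
Each color of kind (i) or (ii) is stable under a minimal parabolic subgroup having an open orbit in~$G/H$.
This allows us to read off its biweight from the residues of a few rational functions of one variable (Theorem~\ref{thm_residues}).
The same argument covers all colors in the spherical case.
The residues do not detect the colors of kind~(iii), and they do not directly give~$\omega$, which is not bounded in terms of~$G$.
We find both by comparing the Wronskians of the pencil along different simple roots.
For connected~$H$ the outcome is rigid (Theorem~\ref{thm_connected}): there is at most one color of kind~(iii), and its multiplicity is~$2$, except in a single configuration attached to a double edge of the Dynkin diagram.
For disconnected~$H$ the answer involves in addition the intersections of $H$ with minimal parabolic subgroups (Theorem~\ref{thm_general}).

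Several of our tools are classical.
Logarithmic derivatives of relative invariants come from the theory of prehomogeneous vector spaces~\cite{SK}.
The use of minimal parabolic subgroups goes back to Knop~\cite{Kn} and Luna~\cite{Lu}.
The factorization of the Wronskian of a pencil is a form of Darboux's formula, and Lemma~\ref{lemma_Halphen} adapts an argument of Halphen; see~\cite{Jo} for both.

Here is the plan of the paper.
Notation is fixed in~\S\,\ref{sect_notation}, and \S\,\ref{sect_prelim} contains known facts on colors.
The main results are stated in~\S\,\ref{sect_main} and proved in~\S\,\ref{sect_proofs} with the help of the tools of~\S\,\ref{sect_tools}.
In~\S\,\ref{sect_bundles} we apply them to vector bundles of rank two on spherical homogeneous spaces.
Examples are given in~\S\,\ref{sect_examples}, and higher complexity is discussed in~\S\,\ref{sect_concluding}.

\section{Notation and conventions}
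\label{sect_notation}

Lie algebras are denoted by Gothic letters.
Characters are written additively, and a character and its differential are denoted by the same symbol.
Moreover,

$\mathfrak X(K)$ is the character group and $K^0$ the identity component of a group~$K$;

$T \subset B$ is a maximal torus and $\Pi$ is the set of simple roots;

$\alpha^\vee$ and $\varpi_\alpha$ are the coroot and the fundamental weight of $\alpha \in \Pi$;

$e_{-\alpha}$ is a root vector of weight $-\alpha$, and $u_\alpha(t) = \exp(te_{-\alpha})$;

$P_\alpha \supset B$ is the parabolic subgroup with Lie algebra $\mathfrak b \oplus \CC e_{-\alpha}$;

$\ell_\alpha = B \backslash P_\alpha \subset B \backslash G$; we identify $\ell_\alpha$ with $\CC \cup \{\infty\}$ via $t \mapsto Bu_\alpha(t)$;

$\deg_\alpha \gamma = \langle \lambda, \alpha^\vee \rangle$ for $\gamma = (\lambda,\chi) \in \mathfrak X(B) \oplus \mathfrak X(H)$.

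A \textit{semiinvariant of biweight} $\gamma = (\lambda,\chi)$ is a rational function $f$ on $G$ such that
\[
f(bgh) = \lambda(b)^{-1}\chi(h) f(g) \qquad (b \in B,\ h \in H).
\]
The regular ones form a space $R_\gamma$ of dimension $m(\gamma)$.
An element of $R_\gamma$ is a section of a line bundle on $B \backslash G$ whose degree on $\ell_\alpha$ is $\deg_\alpha\gamma$, so we may speak of its zeros on~$\ell_\alpha$.
A nonzero element of $R_\gamma$ is $P_\alpha$-semiinvariant if and only if $\deg_\alpha \gamma = 0$.
We collect the multiplicities in the formal series $M = \sum_\gamma m(\gamma)x^\gamma$.

\section{Preliminaries}
\label{sect_prelim}

The facts in this section are known; see \cite{Pa,Ti04} and \cite[\S\,16]{Ti11}.
We include the short proofs.

\subsection{Colors}

The algebra $\CC[G]$ is factorial and its units are constants.
So the preimage in $G$ of a color $D$ has a squarefree equation $f_D$, unique up to a scalar.
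It is a semiinvariant, and we denote its biweight by $\omega_D = (\lambda_D,\chi_D)$.
The weight $\lambda_D$ is dominant and nonzero.
The $f_D$ are pairwise coprime, and every nonzero semiinvariant is, up to a scalar, a Laurent monomial in them.

\subsection{The pencil}

Suppose that $c(G/H) = 1$.
By the theorems of Rosenlicht and L\"uroth, $\CC(G)^{B \times H} = \CC(q)$ for a nonconstant~$q$.
Write $q = F/F'$ with coprime $F,F' \in \CC[G]$.
Then $F$ and $F'$ are semiinvariants of the same biweight~$\omega$.
The first component of $\omega$ is nonzero, since $B$-invariant regular functions on $G$ are constant.

Let $\mathcal P$ be the span of $F,F'$ and let $C \simeq \PP^1$ be the set of lines in~$\mathcal P$.
For $z \in C$ choose a function $F_z$ spanning~$z$.
Up to a scalar,
\[
F_z = \prod_{D \in \mathcal D_z} f_D^{k_D}, \qquad k_D \ge 1,
\]
where the sets $\mathcal D_z$ are nonempty and pairwise disjoint.
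The colors lying in no $\mathcal D_z$ are called \textit{central}; they form a set~$\Dc$.
We call $z$ \textit{reducible} if $|\mathcal D_z| \ge 2$, and \textit{multiple} (of multiplicity $k_D$) if $\mathcal D_z = \{D\}$ with $k_D \ge 2$.
Points of these two kinds are \textit{exceptional}.

Let $r$ be the number of reducible points.
Let $\Xc$, $\Xr$, $\Xm$ be the sets of biweights of the central colors, of the colors over reducible points, and of the colors over multiple points, respectively.
Put $\Xi = \Xc \cup \Xr \cup \Xm$.

\begin{proposition} \label{prop_pencil}
The following assertions hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item
A finite sum $\sum n_D\omega_D$ with $n_D \in \ZZ$ vanishes if and only if $n_D = 0$ for $D \in \Dc$ and there are integers $j_z$ with $\sum j_z = 0$ and $n_D = j_zk_D$ for $D \in \mathcal D_z$.

\item
The central colors and the colors over exceptional points are finite in number and have distinct biweights.

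\item
One has
\begin{equation} \label{eqn_series}
M = (1 - x^\omega)^{r + |\Xm| - 2} \prod_{\xi \in \Xi} (1 - x^\xi)^{-1}.
\end{equation}
The set of indecomposable elements of $\widehat\Lambda^+$ is $\Xi$ if exceptional points exist, and $\Xi \cup \{\omega\}$ otherwise.

\item
$P_\alpha$ has an open orbit in $G/H$ if and only if $\deg_\alpha\omega > 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The sum vanishes if and only if $\prod f_D^{n_D} \in \CC(q)$.
Up to scalars, the nonzero elements of $\CC(q)$ are the products $\prod F_z^{j_z}$ with $\sum j_z = 0$.

(b) The group generated by all $\omega_D$ is finitely generated.
By~(a), its quotient by $\ZZ\omega$ is the direct sum of $\ZZ\Dc$ and the groups $\ZZ\mathcal D_z / \ZZ(\sum_{D \in \mathcal D_z} k_DD)$, and the latter are nonzero for exceptional~$z$.
This gives finiteness.
The biweights are distinct by~(a).

(c) Call a monomial in the $f_D$ \textit{basic} if it is divisible by no~$F_z$.
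By~(a), the biweights of distinct basic monomials are distinct modulo~$\ZZ\omega$.
Every regular semiinvariant is a basic monomial times a binary form in~$F,F'$.
Hence each $\gamma \in \widehat\Lambda^+$ is uniquely the sum of the biweight of a basic monomial $f$ and a multiple $j\omega$ with $j \ge 0$, and then $R_\gamma = f \cdot \mathrm S^j\mathcal P$.
So $M$ equals $(1-x^\omega)^{-2}$ times the generating series of basic monomials, which gives~(\ref{eqn_series}).
In particular, $R_\omega = \mathcal P$, and $R_{\omega_D} = \CC f_D$ if $\omega_D \in \Xi$.
The description of the indecomposable elements follows.

(d) By Rosenlicht's theorem, there is no open orbit if and only if $\CC(q)$ contains a nonconstant $P_\alpha$-invariant function.
As $P_\alpha$ is connected, this means that $q$ is $P_\alpha$-invariant, that is, $F$ and $F'$ are $P_\alpha$-semiinvariant.
\end{proof}

We put $I = \{\alpha \in \Pi \mid P_\alpha \text{ has an open orbit in } G/H\}$.
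By~(d), $I \ne \varnothing$.

\section{Statement of the main results}
\label{sect_main}

Assume that $c(G/H) \le 1$.
Put $\mathcal Q = \{B\}$ if $c(G/H) = 0$ and $\mathcal Q = \{P_\alpha \mid \alpha \in I\}$ if $c(G/H) = 1$.
A color is \textit{special} if it is stable under some $Q \in \mathcal Q$.
There are finitely many special colors, since each $Q \in \mathcal Q$ has an open orbit.
We assume that $H$ is in \textit{general position} within its conjugacy class, in the following sense:
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item $\mathfrak q + \mathfrak h = \mathfrak g$ for all $Q \in \mathcal Q$;
\item on each line $\ell_\beta$, $\beta \in \Pi$, the product of the $f_D$ over all special colors has only simple zeros.
\end{enumerate}
One does not have to know the colors to arrange this (see Lemma~\ref{lemma_general}).
In complexity zero (G1) suffices.
In complexity one it suffices to achieve $\mathfrak p_\alpha + \mathfrak h = \mathfrak g$ for one $\alpha$ and then to conjugate $H$ by $u_\alpha(s)$ with a generic parameter~$s$.
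After that, $I = \{\beta \in \Pi \mid \mathfrak p_\beta + \mathfrak h = \mathfrak g\}$.

For a parabolic subgroup $Q \supset B$, put
\[
E_Q = \{ (\lambda,\chi) \in (\mathfrak X(Q) \oplus \mathfrak X(H)) \otimes \QQ \mid \lambda(y) + \chi(y) = 0 \text{ for all } y \in \mathfrak q \cap \mathfrak h \}.
\]
For $\beta \in \Pi$, consider the linear equation
\begin{equation} \label{eqn_linear}
e_{-\beta} = p(t) + \Ad(u_\beta(t))\, y(t), \qquad p(t) \in \mathfrak q \otimes \CC(t), \quad y(t) \in \mathfrak h \otimes \CC(t).
\end{equation}
If it is solvable, choose any solution and, for $\gamma = (\lambda,\chi) \in E_Q$, put
\[
\theta_{Q,\beta}(\gamma) = \chi(y(t)) - \lambda(p(t)) \in \CC(t).
\]
For each point $a \in \ell_\beta$ define a linear function $\rho_{Q,\beta,a}$ on $E_Q$ by
\begin{gather*}
\rho_{Q,\beta,a}(\gamma) = \res_{t=a}\theta_{Q,\beta}(\gamma) \quad (a \in \CC), \\
\rho_{Q,\beta,\infty}(\gamma) = \deg_\beta\gamma - \sum_{a \in \CC}\rho_{Q,\beta,a}(\gamma).
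\end{gather*}

\begin{theorem} \label{thm_residues}
Let $Q \in \mathcal Q$.
Then \textup{(\ref{eqn_linear})} is solvable for all $\beta \in \Pi$, and the following assertions hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item
The distinct nonzero functions among the $\rho_{Q,\beta,a}$ form a basis of~$E_Q^*$.
The dual basis consists of the images in $E_Q$ of the biweights of the $Q$-stable colors.

\item
$\rho_{Q,\beta,a} \ne 0$ if and only if $f_D(a) = 0$ for some $Q$-stable color~$D$.

\item
$H = (Q \cap H)H^0$, and $\chi_D = -\lambda_D$ on $Q \cap H$ for every $Q$-stable color~$D$.
\end{enumerate}
\end{theorem}

Part (a) gives $\lambda_D$ and $\chi_D|_{H^0}$ for all special colors, and part (c) then gives~$\chi_D$.

\begin{remark}
If $H$ is spherical then all colors are special.
So Theorem~\ref{thm_residues} yields all the generators described in \cite[\S\,4]{Av21}.
The simple spherical roots become an output: by \cite[\S\,5.1]{Av21}, they are the $\alpha \in \Pi$ such that $\deg_\alpha$ is positive on two generators.
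\end{remark}

Now let $c(G/H) = 1$.
We shall see in Proposition~\ref{prop_line} that the biweights of the special colors form the set $\Xc \cup \Xr$, and that $\Xc$ consists of those among them that are annihilated by all $\deg_\alpha$ with $\alpha \in I$.
Thus $\Xc$ and $\Xr$ are known.
By Proposition~\ref{prop_pencil}(c), to obtain $\widehat\Lambda^+$ and $M$ it remains to find $r$, $\omega$, and~$\Xm$.
This is done by the next two theorems, in which $\alpha \in I$ is fixed arbitrarily.

\begin{theorem} \label{thm_connected}
Suppose that $H$ is connected and $c(G/H) = 1$.
Then exactly one of the following cases occurs.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item
$\Xr = \varnothing$.
In this case $I = \{\alpha\}$, $r = 0$, and $\Xm = \varnothing$.
Equation \textup{(\ref{eqn_linear})} with $Q = B$ is solvable for all $\beta \ne \alpha$, and $\omega$ is the unique element of $E_B$ such that $\deg_\alpha \omega = 1$ and $\rho_{B,\beta,a}(\omega) = 0$ for all $\beta \ne \alpha$, $a \in \ell_\beta$.

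\item
$\Xr$ is nonempty and linearly independent, and $\deg_\beta \xi \le 1$ for all $\beta \in \Pi$, $\xi \in \Xr$.
In this case $r = 1$, $\omega = \sum_{\xi \in \Xr}\xi$, and $\Xm = \varnothing$.

\item
$\Xr = \{\xi,\xi'\}$ with $\xi = (3\varpi_\beta,\chi)$ and $\xi' = (4\varpi_{\beta'},\chi')$, where $\beta$ is a long simple root joined to $\beta'$ by a double edge.
In this case $r = 1$, $\omega = 2\xi + 3\xi'$, and $\Xm = \{\omega/2,\omega/3\}$.

\item
$\Xr$ is linearly dependent.
In this case $r = |\Xr| - \rk \Xr + 1$.
Take any minimal linearly dependent subset of $\Xr$, and let $\sum n_\xi\xi = 0$ be its linear relation, with integer coefficients having greatest common divisor~$1$.
Then $\omega = \sum_{n_\xi > 0} n_\xi\xi$ and
\[
\Xm =
\begin{cases}
\varnothing & \text{if } \sum_{\xi \in \Xr}\deg_\alpha\xi = (r-2)\deg_\alpha\omega + 2; \\
\{\omega/2\} & \text{otherwise.}
\end{cases}
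\]
\end{enumerate}
\end{theorem}

\begin{corollary} \label{crl_bound}
If $H$ is connected and $c(G/H) = 1$ then $\deg_\beta\xi \le 6$ for every $\beta \in \Pi$ and every indecomposable $\xi \in \widehat\Lambda^+$.
\end{corollary}

The bound is attained in Example~\ref{ex_Sp4}.

Now let $H$ be arbitrary with $c(G/H) = 1$.
The space $G/H^0$ has complexity one and the same set~$I$, and $H^0$ is in general position.
Let $\omega^0$ be the biweight of its pencil, given by Theorem~\ref{thm_connected}.
For $\beta \in I$, let $\Phi_\beta$ be the image of $P_\beta \cap H$ in $\operatorname{Aut}\ell_\beta \simeq \PGL_2$; we shall see that it is finite.

Call a $\Phi_\alpha$-orbit $O \subset \ell_\alpha$ \textit{special} if $\rho_{P_\beta,\alpha,a} \ne 0$ for some $\beta \in I$ and $a \in O$.
For a nonspecial orbit~$O$, put
\[
(\lambda_O,\chi^0_O) = \frac{|O|}{\deg_\alpha\omega^0}\,\omega^0, \qquad
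\phi_O(bu_\alpha(t)) = \lambda_O(b)^{-1}\prod_{a \in O \setminus \{\infty\}}(t - a) \quad (b \in B).
\]

\begin{theorem} \label{thm_general}
Suppose that $c(G/H) = 1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item
The number of special $\Phi_\alpha$-orbits equals~$r$.

\item
For a nonspecial orbit $O$, the weight $\lambda_O$ is integral and $\phi_O$ extends to a regular function on~$P_\alpha$.
There is a unique $\chi_O \in \mathfrak X(H)$ that restricts to $\chi_O^0$ on $H^0$ and satisfies $\phi_O(ph) = \chi_O(h)\phi_O(p)$ for all $p \in P_\alpha$, $h \in P_\alpha \cap H$.

\item
$\omega = (\lambda_O,\chi_O)$ for every nonspecial orbit $O$ with $|O| = |\Phi_\alpha|$.
The set $\Xm$ consists of the pairs $(\lambda_O,\chi_O)$ for the nonspecial orbits with $|O| < |\Phi_\alpha|$.
\end{enumerate}
\end{theorem}

\section{Tools}
\label{sect_tools}

\subsection{General position}

\begin{lemma} \label{lemma_general}
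Let $H$ be any subgroup with $c(G/H) \le 1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item
If $\mathfrak p_\beta + \mathfrak h = \mathfrak g$ then every squarefree regular semiinvariant has only simple zeros on~$\ell_\beta$.
In particular, \textup{(G1)} implies \textup{(G2)} if $c(G/H) = 0$ or $I = \Pi$.

\item
The subgroup $gHg^{-1}$ is in general position for all $g$ in a dense open subset of~$G$.
If $\mathfrak p_\alpha + \mathfrak h = \mathfrak g$, this holds for $g = u_\alpha(s)$ with all but finitely many~$s$.

\item
If $H$ is in general position then so is $H^0$, and $QH = QH^0$ for all $Q \in \mathcal Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The multiplication map $P_\beta \times H \to G$ is smooth.
So the pullback $(p,h) \mapsto \chi(h)f(p)$ of a squarefree semiinvariant $f$ has a reduced divisor.

(b) Condition (G1) for $gHg^{-1}$ says that $g$ lies in the open $(Q \times H)$-orbit for each $Q \in \mathcal Q$.
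Condition (G2) says that a fixed reduced divisor in $B \backslash G$ has a finite reduced intersection with each line~$\ell_\beta g$.
These lines are the fibers of $B \backslash G \to P_\beta \backslash G$, so (G2) holds for general $g$ by generic smoothness.
Both conditions depend only on $BgH$, hence they hold on a dense open $(B \times H)$-stable set.
If $P_\alpha H$ is open, this set meets $P_\alpha$ and so contains almost all~$u_\alpha(s)$.

(c) The complexity and the set $\mathcal Q$ depend only on~$\mathfrak h$.
The sets $QH^0h$ with $h \in H$ are open $(Q \times H^0)$-orbits in~$G$, so they coincide.
The preimages of the $Q$-stable colors make up the divisorial part of $G \setminus QH$, which is therefore the same for $H$ and~$H^0$.
\end{proof}

\subsection{Finite groups acting on the projective line}
\label{subsec_finite}

For a nontrivial finite subgroup $\Phi \subset \PGL_2$, the following classical table~\cite{Kl} gives the ramification indices of $\PP^1 \to \PP^1/\Phi$ over the branch points and the sizes of the corresponding orbits.
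Here $n \ge 2$.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$\Phi$ & order & indices & orbit sizes \\
\hline
cyclic & $n$ & $n,n$ & $1,1$ \\
dihedral & $2n$ & $2,2,n$ & $n,n,2$ \\
tetrahedral & $12$ & $2,3,3$ & $6,4,4$ \\
octahedral & $24$ & $2,3,4$ & $12,8,6$ \\
icosahedral & $60$ & $2,3,5$ & $30,20,12$ \\
\hline
\end{tabular}
\end{center}

\begin{lemma} \label{lemma_Halphen}
Let $f_1,f_2,f_3 \in \CC[G]$ be nonconstant and pairwise coprime, with $f_1^2 + f_2^3 + f_3^5 = 0$.
Then the field $\CC(f_2^3/f_3^5)$ is not algebraically closed in~$\CC(G)$.
\end{lemma}

\begin{proof}
By~\cite{Kl}, the surface $Y = \{y_1^2 + y_2^3 + y_3^5 = 0\}$ is the quotient of $\CC^2$ by the binary icosahedral group.
The quotient map is given by pairwise coprime binary forms $A_1,A_2,A_3$ of degrees $30,20,12$, and it is finite and \'etale over $Y \setminus \{0\}$.
The common zero set of the $f_i$ has codimension at least two, so its complement $G_0$ in $G$ is simply connected.
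Hence the pullback of this covering under $(f_1,f_2,f_3) \colon G_0 \to Y \setminus \{0\}$ has a section.
That is, $f_i = A_i(a,b)$ for some $a,b \in \CC[G_0]$.
Then $\CC(a/b)$ has degree $60$ over $\CC(f_2^3/f_3^5)$.
\end{proof}

\section{Proofs of the main results}
\label{sect_proofs}

We keep the assumptions of~\S\,\ref{sect_main}.

\subsection{Special colors}

Let $f$ be a semiinvariant of biweight $(\lambda,\chi) \in E_Q$ that is $Q$-semiinvariant on the left and is regular and nonzero at the identity.
Suppose that $p = p(t)$, $y = y(t)$ solve~(\ref{eqn_linear}).
For general~$t$, the curves $s \mapsto u_\beta(s + t)$ and $s \mapsto \exp(sp)u_\beta(t)\exp(sy)$ have the same tangent vector at $s = 0$.
Differentiating $f$ along them gives
\begin{equation} \label{eqn_log}
\frac{d}{dt}\log f(u_\beta(t)) = \chi(y(t)) - \lambda(p(t)) = \theta_{Q,\beta}(\lambda,\chi).
\end{equation}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_residues}}]
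The map $(p,y) \mapsto p + \Ad(u_\beta(t))y$ is surjective for $t = 0$ by (G1), hence it is surjective over~$\CC(t)$.
So (\ref{eqn_linear}) is solvable.

Let $\Gamma_Q$ be the group of all $(\lambda,\chi) \in \mathfrak X(Q) \oplus \mathfrak X(H)$ such that $\lambda + \chi$ is trivial on $Q \cap H$.
Since $Q \cap H$ has finitely many components, $E_Q = \Gamma_Q \otimes \QQ$.
For $\gamma = (\lambda,\chi) \in \Gamma_Q$, the formula $f_\gamma(ph) = \lambda(p)^{-1}\chi(h)$ defines an invertible regular function on the open set~$QH$.
Hence, up to a scalar,
\[
f_\gamma = \prod_D f_D^{\rho_D(\gamma)},
\]
where $D$ runs over the $Q$-stable colors and the $\rho_D \colon \Gamma_Q \to \ZZ$ are homomorphisms.
In particular, $\gamma = \sum_D \rho_D(\gamma)\omega_D$.

Conversely, if $D$ is $Q$-stable then $f_D$ is $(Q \times H)$-semiinvariant and has no zeros in~$QH$.
So $\omega_D \in \Gamma_Q$ and $f_{\omega_D}$ is proportional to~$f_D$.
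Thus the $\omega_D$ form a basis of $\Gamma_Q$ and the $\rho_D$ form the dual basis.
Together with Lemma~\ref{lemma_general}(c), this proves~(c).

Applying (\ref{eqn_log}) to $f_\gamma$ and taking residues, we get
\[
\rho_{Q,\beta,a} = \sum_D \ord_a(f_D|_{\ell_\beta})\,\rho_D
\]
for $a \in \CC$.
This also holds for $a = \infty$, because $f_D$ has $\deg_\beta\omega_D$ zeros on~$\ell_\beta$.
By (G2), the sum equals $\rho_D$ if $f_D(a) = 0$, and it equals $0$ if none of these $f_D$ vanishes at~$a$.
Since $\lambda_D \ne 0$, each $f_D$ has a zero on some~$\ell_\beta$.
This proves (a) and~(b).
\end{proof}

\subsection{The pencil on the lines \texorpdfstring{$\ell_\alpha$}{}}

From now on $c(G/H) = 1$, and the letters $\alpha,\beta$ denote arbitrary simple roots unless stated otherwise.

\begin{proposition} \label{prop_line}
For every $\alpha \in I$, the following assertions hold.
\begin{enumerate}[label=\textup{(\alph*)}]
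\item
The group $\Phi_\alpha$ is finite.
Each point $a \in \ell_\alpha$ is a zero of exactly one~$F_z$, and the map $\pi_\alpha \colon \ell_\alpha \to C$, $a \mapsto z$, is the quotient by~$\Phi_\alpha$.
In particular, $|\Phi_\alpha| = \deg_\alpha\omega$.

\item
Each $\mathcal D_z$ contains exactly one color $D = D_\alpha(z)$ with $\deg_\alpha\omega_D > 0$.
The zeros of $f_D$ on $\ell_\alpha$ are simple and form the orbit $\pi_\alpha^{-1}(z)$, and $k_D$ is the ramification index of $\pi_\alpha$ over~$z$.

\item
A color $D$ is central if and only if $\deg_\beta\omega_D = 0$ for all $\beta \in I$.
A noncentral color is special if and only if it lies over a reducible point.
\end{enumerate}
\end{proposition}

\begin{proof}
The $(B \times H)$-orbits in the open set $P_\alpha H$ correspond bijectively to the $\Phi_\alpha$-orbits in~$\ell_\alpha$, with the same codimensions.
Likewise, restriction identifies $\CC(q)$ with $\CC(\ell_\alpha)^{\Phi_\alpha}$.
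There is no open orbit, so $\Phi_\alpha$ is finite.
A color meets the open $P_\alpha$-orbit in $G/H$ if and only if it is not $P_\alpha$-stable, that is, $\deg_\alpha\omega_D > 0$.
So sending $D$ to the zero set of $f_D$ on $\ell_\alpha$ is a bijection from such colors onto the set of $\Phi_\alpha$-orbits, while the other $f_D$ have no zeros on~$\ell_\alpha$.
The zeros are simple by Lemma~\ref{lemma_general}(a).

It follows that distinct $F_z$ have no common zeros on~$\ell_\alpha$.
Hence the divisor of $F_z$ on $\ell_\alpha$ is a scheme-theoretic fiber of $q|_{\ell_\alpha}$, which is the quotient map.
This proves (a) and~(b).
It also shows that every color with $\deg_\alpha\omega_D > 0$ is noncentral.

If $D \in \mathcal D_z$ and $\beta \notin I$ then $0 \le \deg_\beta\omega_D \le \deg_\beta\omega = 0$.
As $\lambda_D \ne 0$, we get $D = D_\beta(z)$ for some $\beta \in I$.
Finally, $D$ is special if and only if $D \ne D_{\beta'}(z)$ for some $\beta' \in I$, that is, $|\mathcal D_z| \ge 2$.
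This proves~(c).
\end{proof}

For $\alpha \in I$ and $D = D_\alpha(z)$, put
\[
k_\alpha(z) = k_D, \qquad d_\alpha(z) = \deg_\alpha\omega_D = |\pi_\alpha^{-1}(z)|.
\]
Note that every branch point of $\pi_\alpha$ is reducible or multiple.
If $z$ is multiple of multiplicity $k$ then $k_\alpha(z) = k$ for all $\alpha \in I$.

We say that $z$ \textit{separates} $\alpha,\beta \in I$ if $D_\alpha(z) \ne D_\beta(z)$.
This is the case whenever $k_\alpha(z) \ne k_\beta(z)$.
The following identity is the key to Theorem~\ref{thm_connected}.

\begin{proposition} \label{prop_Wronskian}
For any distinct $\alpha,\beta \in I$ there are integers $n_z \ge 1$ such that
\begin{equation} \label{eqn_key}
\sum_{z \text{ separates } \alpha,\beta} n_z\, d_\alpha(z) = 2 - \langle\beta,\alpha^\vee\rangle.
\end{equation}
Consequently, $r = 0$ if and only if $|I| = 1$, and
\begin{equation} \label{eqn_five}
d_\alpha(z) \le 5 \quad \text{for all } \alpha \in I \text{ and all reducible } z.
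\end{equation}
\end{proposition}

\begin{proof}
Let $\beta \in I$ and put $\partial f(g) = \frac{d}{dt}f(u_\beta(t)g)|_{t=0}$.
Up to sign, $\partial$ is the action of $e_{-\beta}$ in the left regular representation.
Consider the Wronskian $W = F\,\partial F' - F'\,\partial F$.
Up to a scalar it does not depend on the basis $F,F'$ of~$\mathcal P$, and it is nonzero because $\pi_\beta$ is nonconstant.
Since $F$ and $F'$ are highest-weight vectors of the same weight, $W$ is annihilated by the root vectors of all simple roots.
So $W$ is a semiinvariant of biweight $2\omega - (\beta,0)$.

Let $D \in \mathcal D_z$.
Choose the basis with $F = F_z$ and write $F = f_D^{k_D}F_1$.
Then $F_1F'$ is coprime to $f_D$ and
\[
W \equiv -k_DF_1F'f_D^{k_D-1}\,\partial f_D \pmod{f_D^{k_D}}.
\]
If $D \ne D_\beta(z)$ then $\partial f_D = 0$, so $f_D^{k_D}$ divides~$W$.
If $D = D_\beta(z)$ then, for general~$g$, the polynomial $t \mapsto f_D(u_\beta(t)g)$ is nonconstant and so does not divide its derivative.
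Thus $f_D$ does not divide $\partial f_D$, and the exponent of $f_D$ in $W$ is exactly $k_D - 1$.

Put $\kappa = 2\omega - \sum_{D \notin \Dc}(k_D - 1)\omega_D$.
This element does not depend on~$\beta$.
Comparing biweights in the factorization of~$W$, we obtain
\begin{equation} \label{eqn_kappa}
\kappa = (\beta,0) + \sum_{D \text{ is } P_\beta\text{-stable}} n_D\,\omega_D,
\end{equation}
where $n_D \ge 1$ if $D$ is noncentral.
In particular, $\deg_\beta\kappa = 2$.
As $\beta \in I$ was arbitrary, also $\deg_\alpha\kappa = 2$.
Now apply $\deg_\alpha$ to~(\ref{eqn_kappa}).
The colors that contribute are the $D_\alpha(z)$ with $D_\alpha(z) \ne D_\beta(z)$, and we get~(\ref{eqn_key}).

The right-hand side of (\ref{eqn_key}) lies between $2$ and~$5$.
For any given $\alpha \in I$, a point is reducible if and only if it separates $\alpha$ from some other element of~$I$.
The last two assertions follow.
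\end{proof}

For the remaining simple roots we have the following fact.

\begin{lemma} \label{lemma_outside}
If $\beta \notin I$ then \textup{(\ref{eqn_linear})} is solvable for $Q = B$, and $\deg_\beta\omega_D \le 2$ for all colors~$D$.
\end{lemma}

\begin{proof}
By (G1), $\mathfrak b + \mathfrak h$ has codimension one in~$\mathfrak g$.
Hence so does $\mathfrak b + \Ad(u_\beta(t))\mathfrak h$ for general~$t$.
As $P_\beta$ has no open orbit, each of these hyperplanes contains~$e_{-\beta}$.
This gives the first assertion and shows that $\mathfrak p_\beta \cap \mathfrak h \not\subset \mathfrak b$.
So $(P_\beta \cap H)^0$ acts nontrivially on $\ell_\beta$ and has at most two fixed points.
For central~$D$, the zeros of $f_D$ on $\ell_\beta$ are simple by (G2) and are fixed by this group.
For noncentral $D$ we have $\deg_\beta\omega_D = 0$.
\end{proof}

\subsection{Multiple points for connected subgroups}

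Assume that $H$ is connected.
For $z \in C$, put
\[
l_z = \gcd\{k_D \mid D \in \mathcal D_z\} = \gcd\{k_\alpha(z) \mid \alpha \in I\}.
\]

\begin{lemma} \label{lemma_coprime}
The numbers $l_z$ are pairwise coprime.
\end{lemma}

\begin{proof}
If $n$ divides $l_z$ and $l_{z'}$ with $z \ne z'$, then $F_z/F_{z'} = f^n$ for a semiinvariant~$f$.
Since $\mathfrak X(B) \oplus \mathfrak X(H)$ is torsion free, $f \in \CC(q)$.
But $F_z/F_{z'}$ generates $\CC(q)$, so $n = 1$.
\end{proof}

\begin{proposition} \label{prop_multiple}
The following assertions hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item
If $r = 0$ then there are no multiple points.

\item
If there is exactly one multiple point then its multiplicity is $2$ and $r \ge 2$.

\item
If there are at least two multiple points then $\Xr$, $r$, $\omega$, $\Xm$ are as in case~\textup{(3)} of Theorem~\textup{\ref{thm_connected}}.
\end{enumerate}
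\end{proposition}

\begin{proof}
We use the table of \S\,\ref{subsec_finite} throughout.

(a) Let $\alpha \in I$.
The branch points of $\pi_\alpha$ are exactly the multiple points, so their indices are pairwise coprime.
Hence $\Phi_\alpha$ is trivial or icosahedral.
In the second case $\mathcal P$ contains pairwise coprime elements $f_1^2,f_2^3,f_3^5$, and after rescaling their sum is zero.
By Lemma~\ref{lemma_Halphen}, $\CC(q)$ is not algebraically closed in~$\CC(G)$.
This is impossible for the field of invariants of the connected group $B \times H$.

In (b) and (c) we have $r \ge 1$ by~(a).
So by~(\ref{eqn_five}) no $\Phi_\alpha$ is octahedral or icosahedral.

(b) Let $z_0$ be the multiple point and $k$ its multiplicity.
For every $\alpha \in I$, the other branch points of $\pi_\alpha$ are reducible.

First suppose that all $\Phi_\alpha$ are cyclic, necessarily of order~$k$.
Let $z_\alpha$ be the second branch point of~$\pi_\alpha$.
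If all $z_\alpha$ were equal to one point~$z$, we would have $l_z = l_{z_0} = k$, contrary to Lemma~\ref{lemma_coprime}.
So $z_\alpha \ne z_\beta$ for some $\alpha,\beta \in I$, and $r \ge 2$.
Interchanging $\alpha$ and $\beta$ if necessary, assume that $\langle\beta,\alpha^\vee\rangle \ge -1$.
Both $z_\alpha$ and $z_\beta$ separate $\alpha,\beta$, and $d_\alpha(z_\alpha) = 1$, $d_\alpha(z_\beta) = k$.
By~(\ref{eqn_key}) we get $1 + k \le 3$, so $k = 2$.

Now suppose that some $\Phi_\alpha$ is not cyclic.
Then $\pi_\alpha$ has two reducible branch points $z_1,z_2$, so $r \ge 2$.
Assume that $k \ge 3$.
If $\Phi_\alpha$ were tetrahedral, its orbit of size $6$ would lie over $z_1$ or~$z_2$, contrary to~(\ref{eqn_five}).
So $\Phi_\alpha$ is dihedral of order $2k$, with $k_\alpha(z_i) = 2$ and $d_\alpha(z_i) = k$ for $i = 1,2$.
Its free orbits have at least $6$ points, so $z_1$ and $z_2$ are the only reducible points.
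The same reasoning gives $k_\beta(z_1) = k_\beta(z_2) = 2$ whenever $\Phi_\beta$ is not cyclic.
As $l_{z_1}$ and $l_{z_2}$ are coprime, some $\Phi_\beta$ must be cyclic.
Then $k_\beta(z_i) \in \{1,k\}$, so both $z_1$ and $z_2$ separate $\alpha,\beta$.
Now (\ref{eqn_key}) gives $2k \le 5$, a contradiction.

(c) Each $\pi_\alpha$ has two coprime indices.
So either $\Phi_\alpha$ is dihedral of order $2n$ with odd $n \ge 3$ and the multiplicities are $2,n$, or $\Phi_\alpha$ is tetrahedral and the multiplicities are $2,3$.
In both cases there are exactly two multiple points, and the free orbits have at least $6$ points.
Hence there is exactly one reducible point~$z$, and it is the third branch point of every~$\pi_\alpha$.
The pair $(k_\alpha(z),d_\alpha(z))$ equals $(2,n)$ in the dihedral case and $(3,4)$ in the tetrahedral case.

By Lemma~\ref{lemma_coprime}, $l_z$ is odd, so some $\Phi_{\beta'}$ is tetrahedral.
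Thus the multiplicities are $2,3$.
Then $l_z$ is also prime to~$3$, so some $\Phi_\beta$ is dihedral, with $n = 3$.
For every such pair $\beta,\beta'$, the point $z$ is the only one that separates them.
By~(\ref{eqn_key}), $3$ divides $2 - \langle\beta',\beta^\vee\rangle$ and $4$ divides $2 - \langle\beta,\beta'^\vee\rangle$.
So $\beta$ and $\beta'$ are joined by a double edge and $\beta$ is long.
A vertex of a Dynkin diagram lies on at most one double edge, hence $I = \{\beta,\beta'\}$.
Therefore $\mathcal D_z = \{D,D'\}$ with $\lambda_D = 3\varpi_\beta$, $k_D = 2$ and $\lambda_{D'} = 4\varpi_{\beta'}$, $k_{D'} = 3$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_connected}}]
The four conditions on $\Xr$ exclude each other.
If $r \ge 1$ then, by Proposition~\ref{prop_pencil}(a), the lattice of linear relations in $\Xr$ has rank $r - 1$.

\textit{Case $r = 0$.}
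Here $\Xr = \varnothing$, and $I = \{\alpha\}$ by Proposition~\ref{prop_Wronskian}.
By Proposition~\ref{prop_multiple}(a), $\Xm = \varnothing$.
So $\Phi_\alpha$ is trivial and $\deg_\alpha\omega = 1$.
By Proposition~\ref{prop_line}(a), some $F_z$ is nonzero at the identity, whence $\omega \in E_B$.
Let $\beta \ne \alpha$.
Then (\ref{eqn_linear}) is solvable for $Q = B$ by Lemma~\ref{lemma_outside}.
As $\deg_\beta\omega = 0$, the function $F_z(u_\beta(t))$ is constant.
By~(\ref{eqn_log}), all $\rho_{B,\beta,a}$ vanish at~$\omega$.

To prove uniqueness, let $\gamma \in E_B$ be annihilated by $\deg_\alpha$ and by all $\rho_{B,\beta,a}$ with $\beta \ne \alpha$.
Since $\Phi_\alpha$ is finite, $\mathfrak p_\alpha \cap \mathfrak h = \mathfrak b \cap \mathfrak h$, so $\gamma \in E_{P_\alpha}$.
For $\beta \ne \alpha$, a solution of (\ref{eqn_linear}) for $B$ is also a solution for~$P_\alpha$.
For $\beta = \alpha$, take $p = e_{-\alpha}$ and $y = 0$.
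Thus all $\rho_{P_\alpha,\beta,a}$ vanish at~$\gamma$, and $\gamma = 0$ by Theorem~\ref{thm_residues}(a).
This is case~(1).

\textit{Case $r = 1$.}
If multiple points exist, then Proposition~\ref{prop_multiple}(b),\,(c) gives case~(3).
Otherwise each $\pi_\beta$ with $\beta \in I$ has at most one branch point, so $\Phi_\beta$ is trivial.
Then all $k_D$ equal $1$ and $\deg_\beta\omega \le 1$ for all $\beta \in \Pi$.
This is case~(2).

\textit{Case $r \ge 2$.}
Here $\Xr$ is linearly dependent and $r - 1 = |\Xr| - \rk\Xr$.
By Proposition~\ref{prop_pencil}(a), the minimal dependent subsets of $\Xr$ correspond to the unions $\mathcal D_z \cup \mathcal D_{z'}$ for distinct reducible $z,z'$.
Moreover, the lattice of relations in such a subset is generated by
\[
\sum_{D \in \mathcal D_z}k_D\omega_D - \sum_{D \in \mathcal D_{z'}}k_D\omega_D = 0.
\]
Its coefficients have greatest common divisor $1$ by Lemma~\ref{lemma_coprime}, and both sums equal~$\omega$.

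By Proposition~\ref{prop_multiple}, $\Xm$ is empty or equals $\{\omega/2\}$.
Put $N = \deg_\alpha\omega$.
The Riemann--Hurwitz formula for $\pi_\alpha$ reads
\[
2N - 2 = \sum_{z \in C}(N - d_\alpha(z)) = rN - \sum_{\xi \in \Xr}\deg_\alpha\xi + \frac N2\,|\Xm|.
\]
This gives the criterion in case~(4).
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{crl_bound}}]
By Lemma~\ref{lemma_outside} we may assume $\beta \in I$.
The function $\deg_\beta$ vanishes on $\Xc$ and is at most $5$ on $\Xr$ by~(\ref{eqn_five}).
If $\omega$ is indecomposable then we are in case~(1), and $\deg_\beta\omega = 1$.
For $\xi \in \Xm$, the number $\deg_\beta\xi$ is the size of a nonfree orbit of~$\Phi_\beta$.
As we saw in the proof of Proposition~\ref{prop_multiple}, this group is cyclic, dihedral, or tetrahedral.
In the first and last cases the size is at most~$6$.
If $\Phi_\beta$ is dihedral of order $2n$, then by Lemma~\ref{lemma_coprime} one of its orbits of size $n$ lies over a reducible point, so $n \le 5$.
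\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_general}}]
By Theorem~\ref{thm_residues}(b) and Proposition~\ref{prop_line}, the orbit $\pi_\alpha^{-1}(z)$ is special if and only if $D_\alpha(z)$ is special, that is, $z$ is reducible.
This proves~(a).

The function $q$ is $(B \times H^0)$-invariant.
So it is a ratio of two coprime binary forms of some degree $j$, evaluated at a basis of the pencil of~$H^0$.
The two values are coprime in~$\CC[G]$, hence they equal $F,F'$ up to a scalar.
Thus $\omega$ restricts to $j\omega^0$ on $B \times H^0$.

Let $O = \pi_\alpha^{-1}(z)$ be nonspecial, so that $\mathcal D_z = \{D\}$.
Then $k_D\omega_D = \omega$ and $\deg_\alpha\omega_D = |O|$.
Hence the restriction of $\omega_D$ to $B \times H^0$ is $(\lambda_O,\chi_O^0)$.
By Proposition~\ref{prop_line}(b), $f_D|_{P_\alpha}$ is a nonzero multiple of~$\phi_O$.
So $\chi_D$ has the properties required of~$\chi_O$.
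They determine it because $H = (P_\alpha \cap H)H^0$.
This proves~(b).
Part (c) follows since $k_D = |\Phi_\alpha|/|O|$.
\end{proof}

\section{Vector bundles of rank two in the spherical case}
\label{sect_bundles}

The results in complexity one also give information in the setting of~\cite{Av21}, beyond line bundles.
Let $H$ be spherical and let $U$ be any two-dimensional $H$-module, possibly not semisimple.
Put $\widetilde G = G \times \SL(U)$ and let $\varpi$ be the fundamental weight of $\SL(U)$.
Let $\widetilde H \subset H \times \SL(U)$ consist of the pairs $(h,s)$ such that $h$ acts on $U$ as $\zeta s$ for a scalar $\zeta = \zeta(h,s)$.
Then $\zeta$ is a character of~$\widetilde H$, and $\widetilde H \to H$ is surjective.

\begin{corollary}
One has $c(\widetilde G/\widetilde H) \le 1$, so the multiplicity function $\widetilde m$ of $\widetilde G/\widetilde H$ is given by \S\,\textup{\ref{sect_main}}.
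For all $k \ge 0$ and $\chi \in \mathfrak X(H)$, the multiplicity of $V(\lambda)$ in the space of sections of $G *_H (\mathrm S^kU \otimes \CC_{-\chi})$ equals $\widetilde m(\lambda + k\varpi,\chi - k\zeta)$.
\end{corollary}

\begin{proof}
The group $B \times \SL(U)$ has an open orbit in $\widetilde G/\widetilde H$ and contains a Borel subgroup of $\widetilde G$ in codimension one.
This gives the bound.
By Frobenius reciprocity, the multiplicity is the dimension of $(V(\lambda)^* \otimes \mathrm S^kU \otimes \CC_{-\chi})^H$.
This is the space of $\widetilde H$-semiinvariants of weight $\chi - k\zeta$ in the $\widetilde G$-module $V(\lambda)^* \otimes \mathrm S^kU \simeq V(\lambda + k\varpi)^*$.
\end{proof}

\section{Examples}
\label{sect_examples}

We write $\varpi_i$ for $\varpi_{\alpha_i}$ and $P_i$ for~$P_{\alpha_i}$.
The first two examples recover classical results and show that both nonempty possibilities for $\Xm$ occur.

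\begin{example}
Let $G = \SL_3$, with $B$ upper triangular and matrix units~$e_{ij}$.
Let $H$ be the Borel subgroup of the group $\SO_3$ of the form $v_1^2 + v_2^2 - v_3^2$ whose Lie algebra is spanned by
\[
y_0 = e_{13} + e_{31}, \qquad y_1 = e_{12} - e_{21} - e_{23} - e_{32}.
\]
Then $\mathfrak X(H) = \ZZ\psi$ with $\psi(y_0) = 1$, $\psi(y_1) = 0$.
We have $\mathfrak g = \mathfrak p_1 \oplus \mathfrak h = \mathfrak p_2 \oplus \mathfrak h$.
So $c(G/H) = 1$, $I = \Pi$, and $H$ is in general position.

For $Q = P_1$ and $e_{-\beta} = e_{32}$, equation (\ref{eqn_linear}) gives $y(t) = (ty_0 + y_1)/(t^2 - 1)$.
For $Q = P_2$ and $e_{-\beta} = e_{21}$, it gives $y(t) = (ty_0 - y_1)/(t^2 + 1)$.
One finds
\[
\theta_{P_1,\alpha_2}(k\varpi_2,j\psi) = \frac{(j+k)t}{t^2 - 1}, \qquad
\theta_{P_2,\alpha_1}(k\varpi_1,j\psi) = \frac{(j+k)t}{t^2 + 1}.
\]
In both cases the nonzero functions $\rho$ are $(j+k)/2$ at the two finite poles and $-j$ at infinity.
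Passing to dual bases, we get $\Xc = \varnothing$ and
\[
\Xr = \{(2\varpi_1,0),\ (\varpi_1,-\psi),\ (2\varpi_2,0),\ (\varpi_2,-\psi)\}.
\]
This is case~(4), with $r = 2$ and
\[
\omega = (2\varpi_1,0) + 2(\varpi_2,-\psi) = (2\varpi_2,0) + 2(\varpi_1,-\psi).
\]
Since $\sum_{\xi \in \Xr}\deg_{\alpha_1}\xi = 3 \ne 2$, there is a fifth indecomposable element, $\omega/2 = (\varpi_1 + \varpi_2,-\psi)$.
Thus $M = (1 + x^{\omega/2})\prod_{\xi \in \Xr}(1 - x^\xi)^{-1}$, which is the branching rule from $\SL_3$ to $\SO_3$; see~\cite{BM}.
\end{example}

\begin{example} \label{ex_Sp4}
Let $G = \Sp_4$ and let $H = \SL_2$ act irreducibly on~$\CC^4$.
The two varieties $G/P_i$ are the projective space of binary cubics and the quadric of binary quartics with vanishing quadratic invariant.
In each of them $H$ has an open orbit.
The complements are the zero sets of the discriminant, of degree~$4$, and of the cubic invariant.
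So $\Xr = \{(4\varpi_1,0),(3\varpi_2,0)\}$ and we are in case~(3).
The indecomposable elements have first components
\[
4\varpi_1, \quad 3\varpi_2, \quad 4\varpi_1 + 2\varpi_2, \quad 6\varpi_1 + 3\varpi_2,
\]
and the bound of Corollary~\ref{crl_bound} is attained.
For branching to this subgroup, see~\cite{Pap}.
\end{example}

\begin{example}
Let $G = \SL_2 \times \SL_2$ and let $H$ be conjugate to the torus of pairs $(\diag(s^a,s^{-a}),\diag(s^b,s^{-b}))$, where $a,b$ are coprime positive integers.
Let $\psi$ be the character~$s$.
Then $\Xr = \{(\varpi_1,\pm a\psi),(\varpi_2,\pm b\psi)\}$.
Case (4) gives $r = 2$, $\Xm = \varnothing$, and $\omega = (b\varpi_1 + a\varpi_2,0)$.
So $\omega$, unlike the indecomposable elements, admits no bound in terms of~$G$.
\end{example}

\section{Concluding remarks}
\label{sect_concluding}

We explain why the hypothesis $c(G/H) \le 1$ cannot be weakened to a larger bound.
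The construction is Nagata's~\cite{Na59}, in the geometric form given by Mukai~\cite{Mu}; we only restate it for extended weight monoids.

Let $G = (\SL_2)^n$ and identify its lower unitriangular subgroup with~$\CC^n$.
Take pairwise nonproportional vectors $a_1,\ldots,a_n$ spanning $\CC^3$, and let $A \subset \CC^n$ be the kernel of $(t_i) \mapsto \sum t_ia_i$.
Let $H$ be generated by $A$ and the torus $\{\diag(s,s^{-1})\}$, embedded diagonally in~$G$.
Let $\psi$ be the character~$s$.
General $(B \times H)$-orbits in $G$ are parametrized by an open subset of~$\PP^2$, so $c(G/H) = 2$.

A polynomial on $\CC^n$ extends to a regular $B$-semiinvariant on $G$ of weight $\sum j_i\varpi_i$ if and only if its degree in each $t_i$ is at most~$j_i$.
Hence $R_\gamma \ne 0$ only if $\gamma$ has the form $(\sum j_i\varpi_i,(2d - \sum j_i)\psi)$.
In that case $R_\gamma$ is the space of ternary forms of degree $d$ having multiplicity at least $d - j_i$ at each point $[a_i] \in \PP^2$.
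So $\widehat\Lambda^+$ is isomorphic to the monoid of effective divisor classes on the blow-up of $\PP^2$ at these points.

For nine very general points the blow-up contains infinitely many $(-1)$-curves~\cite{Na60}.
Their classes are indecomposable, so $\widehat\Lambda^+$ is not finitely generated.
Multiplying $(G,H)$ by $c - 2$ copies of the pair $(\SL_2,\{1\})$ gives such an example in every complexity $c \ge 2$.
Moreover, a formula for $m$ in complexity two would have to contain the dimensions of all linear systems of plane curves with assigned multiple points.

\end{document}
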